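\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title{Three perfect powers in a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart conjectured in 2008 that, for infinitely many integers $N$, the interval $[N,N+\sqrt N]$ contains three distinct perfect powers: a square, a cube and a fifth power. We prove this conjecture, with $\sqrt N$ replaced by $\sqrt{N/5}$, and obtain at least $(1/10+o(1))X^{1/30}$ such triples up to $X$. If the $abc$ conjecture is true, then three cannot be replaced by four.
\end{abstract}

\maketitle

\section{Introduction}

The number of {\it perfect powers in a short interval},
\begin{equation}\label{count}
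S_c(N)=\#\left\{ n\in [N,N+c\sqrt N] \; : \; n=a^k \text{ for some integers } a,k\geq 2\right\},
\end{equation}
has been studied chiefly for $c=1$. It occurs in the analysis of algorithms that recognise perfect powers \cite{Be} and in the theory of perfect codes \cite{Go}. Waldschmidt \cite{Wa} surveys this and related problems.

Following work of Turk \cite{Tu}, Loxton \cite{Lo} showed that
$$
S_1(N)\leq \exp\left(40\sqrt{\log\log N\,\log\log\log N}\right)
$$
for large $N$. His proof was completed by Bernstein \cite{Be}, and his bound was sharpened by Stewart \cite{St}. Loxton expected $S_1(N)$ to be bounded. Stewart made the more precise prediction that $S_1(N)\leq 3$ for all large $N$, and that this would be best possible.

\begin{conjecture}[Stewart \cite{St}; see also \cite{Wa}]
For infinitely many $N$, the interval $[N,N+\sqrt N]$ contains three distinct integers, of which one is a square, one a cube and one a fifth power.
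\end{conjecture}

Two examples of such triples are
\begin{equation}\label{ex}
3001^3<164399^2<122^5 \quad\mbox{ and }\quad 128^5<185364^2<3251^3 .
\end{equation}
The main difficulty is to bring the cube and the fifth power together. One needs $y^{5/3}$ to be within about $\frac13 y^{-5/6}$ of an integer, without being an integer, and this is far beyond what estimates for exponential sums provide. Nor should other exponents be of any help, as the following observation, essentially due to Stewart \cite{St}, shows.

\begin{proposition}\label{abc}
Assume the $abc$ conjecture. Let $c>0$ and let $N$ be sufficiently large in terms of $c$. Then
\begin{itemize}
\item $[N,N+c\sqrt N]$ contains at most two perfect powers which are not squares,
\item if it contains two, then one is a cube and the other a fifth power,
\item $S_c(N)\leq \lceil c/2\rceil+2$.
\end{itemize}
\end{proposition}

We prove Stewart's conjecture, unconditionally and in a stronger form.

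\begin{theorem}\label{main}
As $X\to\infty$, there are at least $(1/10+o(1))X^{1/30}$ cubes $N\leq X$ for which one can find positive integers $y$ and $z$ with
\begin{equation}\label{triple}
N<z^2<y^5<N+\sqrt{N/5}.
\end{equation}
There are also infinitely many positive integers $z$ for which a cube and a different fifth power both lie strictly between $z^2$ and $(z+1)^2$.
\end{theorem}

\begin{corollary}\label{cor}
For every $c\geq 1/\sqrt5$, we have
$$
\limsup_{N\to\infty} S_c(N)\geq \lceil c/2\rceil+2 .
$$
If the $abc$ conjecture is true, then equality holds.
\end{corollary}

The exponent $1/30$ is the one predicted by treating the fractional parts of $y^{5/3}$ as random, since the sum of $y^{-5/6}$ over $y\leq X^{1/5}$ has order $X^{1/30}$. We do not know whether $S_c(N)\geq3$ infinitely often when $c<1/\sqrt5$, and we prove nothing unconditional towards the upper bound $S_1(N)\leq 3$.

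Our starting point is the device which underlies Runge's method \cite{Ru}: expand a root of a polynomial at infinity and keep the polynomial part. The use of polynomial identities to produce nearby powers goes back to Birch, Chowla, Hall and Schinzel \cite{BCHS}. For general exponents it was developed by Beukers and Stewart \cite{BS}, whose paper is the closest to this one; see also Pakovich and Zvonkin \cite{PZ}. Our identity \eqref{id} is of the kind studied there, and we claim no novelty for it or for the exponent $1/2$ that it yields. Its obvious specialisation, however, gives a gap of about $5\sqrt N$, which is too large for the conjecture. We use instead a twisted specialisation, after which a factor $5^3$ can be cancelled. This divides the constant by $5^{3/2}$. A similar cancellation occurs in Danilov's work \cite{Da} on $x^3-y^2$. The twist also makes the leading coefficient of our cube a non-square, so that the remaining square can be supplied by uniform distribution.

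These two steps are recorded in the following results.

\begin{theorem}\label{gap}
For a positive integer $t$, put
\begin{equation}\label{xy}
x=3125\,t^{10}-125\,t^5+1 \quad\mbox{ and }\quad y=125\,t^6-3t.
\end{equation}
Then $x$ and $y$ are coprime positive integers and
\begin{equation}\label{ineq}
0<y^5-x^3<\sqrt{x^3/5}.
\end{equation}
Moreover, $(y^5-x^3)/x^{3/2}\to 1/\sqrt5$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{square}
Let $f,g\in\mathbb Z[t]$. Suppose that $f$ has positive even degree, that its leading coefficient is positive and not a square, and that
$$
\lim_{t\to\infty}\frac{g(t)-f(t)}{\sqrt{f(t)}}=\gamma, \quad\mbox{ where } 0<\gamma<2 .
$$
Then the positive integers $t$ for which a square lies strictly between $f(t)$ and $g(t)$ have natural density $\gamma/2$. Those for which $[f(t),g(t)]$ contains no square have natural density $1-\gamma/2$.
\end{theorem}

The triples \eqref{ex} correspond to $t=1$ and $t=-1$ in \eqref{xy}. The relation $3251^3-2^{35}=83883$ behind the second of them appears in a table of close powers computed by Gordon \cite{Go}.

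\section{Preliminaries}

We need two standard facts about uniform distribution modulo $1$; see \cite[Chapter 1]{KN}. The first is Weyl's theorem \cite{We}.

\begin{lemma}\label{weyl}
If $P$ is a nonconstant real polynomial with irrational leading coefficient, then the sequence $(P(t))_{t\geq1}$ is uniformly distributed modulo $1$. If a real sequence $(a_t)$ is uniformly distributed modulo $1$ and $b_t-a_t\to0$, then $(b_t)$ is also uniformly distributed modulo $1$.
\end{lemma}

These have the following consequence.

\begin{lemma}\label{ud}
Let $f$ be as in Theorem \ref{square}. Then the sequence $\sqrt{f(t)}$, defined for all large integers $t$, is uniformly distributed modulo $1$.
\end{lemma}

\begin{proof}
Write $f(t)=at^{2k}(1+h(1/t))$, where $k\geq1$ and $h$ is a polynomial with $h(0)=0$. The function $\sqrt{1+h(u)}$ is analytic near $u=0$, with Taylor series $1+c_1u+c_2u^2+\cdots$, say. Hence
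$$
\sqrt{f(t)}=\sqrt a\,\left(t^k+c_1t^{k-1}+\cdots+c_k\right)+O(1/t)
$$
as $t\to\infty$. Since $\sqrt a$ is irrational, Lemma \ref{weyl} applies.
\end{proof}

As we use Proposition \ref{abc} for arbitrary $c$, we include its proof. It is needed only for the last sentence of Corollary \ref{cor}. Recall that the $abc$ conjecture asserts that, for each $\epsilon>0$, coprime positive integers with $A+B=C$ satisfy
$$
C\ll_\epsilon \prod_{p\mid ABC}p^{1+\epsilon},
$$
the product being over primes.

\begin{proof}[Proof of Proposition \ref{abc}]
A perfect power which is not a square is a $p$th power for some odd prime $p$. Fix one such prime for each of these powers in $[N,N+c\sqrt N]$, and suppose that $a^p<b^q$ are two of them. If $p=q$, then
$$
c\sqrt N\geq b^p-a^p\geq pa^{p-1}\geq 3N^{2/3},
$$
which is false for large $N$. Thus $p\neq q$.

Put $d=\gcd(a^p,b^q)$. The $abc$ conjecture, applied with $A=a^p/d$, $C=b^q/d$ and $\epsilon=1/50$, gives
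$$
\frac Nd\ll \left(ab\,\frac{c\sqrt N}{d}\right)^{51/50}.
$$
Since $d\geq1$, $a\ll_c N^{1/p}$ and $b\ll_c N^{1/q}$, it follows that
$$
N\ll_c N^{\frac{51}{50}\left(\frac1p+\frac1q+\frac12\right)}.
$$
If $\{p,q\}\neq\{3,5\}$, the exponent on the right is at most $\frac{51}{50}\cdot\frac{41}{42}<1$, and $N$ is bounded. For large $N$, any two of our powers therefore have exponents $3$ and $5$, in some order. This proves the first two assertions.

Finally, if the interval contains $j\geq2$ squares, the least being $z^2$, then
$$
c\sqrt N\geq (z+j-1)^2-z^2>2(j-1)\sqrt N .
$$
It thus contains at most $\lceil c/2\rceil$ squares, and the third assertion follows.
\end{proof}

\section{Proof of Theorem \ref{gap}}

The polynomial $s(s-3)^5$ is monic, has degree divisible by $3$, and is a fifth power apart from the factor $s$. For $s>3$, its cube root has the expansion
$$
s^2\left(1-\frac3s\right)^{5/3}=s^2-5s+5+\frac{5}{3s}+\cdots .
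$$
We compare $s(s-3)^5$ with the cube of the polynomial part of this series. We have
\begin{align*}
s(s-3)^5&=s^6-15s^5+90s^4-270s^3+405s^2-243s,\\
(s^2-5s+5)^3&=s^6-15s^5+90s^4-275s^3+450s^2-375s+125.
\end{align*}
The difference is $5s^3-45s^2+132s-125$, that is,
\begin{equation}\label{id}
s(s-3)^5-(s^2-5s+5)^3=5(s-3)^3-(3s-10).
\end{equation}

Taking $s=t^5$ here would give a fifth power and a cube of size about $s^6$, at distance about $5s^3$. We take instead
$$
s=125\,t^5 .
$$
With $x$ and $y$ as in \eqref{xy}, we then have $y=t(s-3)$ and
$$
s(s-3)^5=125\,y^5,\qquad s^2-5s+5=5x .
$$
Both terms on the left of \eqref{id} now carry the factor $125$, and so
\begin{equation}\label{diff}
y^5-x^3=\frac{(s-3)^3}{25}-\frac{3s-10}{125}=78125\,t^{15}-5625\,t^{10}+132\,t^5-1 .
\end{equation}

For $t\geq1$, the integers $x$ and $y$ and the right hand side of \eqref{diff} are clearly positive. Since $s\geq125$, we also have $3s-10>0$ and
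$$
(s-3)^2=5x-(s-4)<5x .
$$
Therefore
$$
0<y^5-x^3<\frac{(s-3)^3}{25}<\frac{(5x)^{3/2}}{25}=\sqrt{x^3/5},
$$
which is \eqref{ineq}. As $t\to\infty$, we have $y^5-x^3\sim 5^7t^{15}$ by \eqref{diff}, while $x^{3/2}\sim 5^{15/2}t^{15}$. This gives the stated limit.

Lastly, $x\equiv1\pmod t$ and $5x=(s-3)(s-2)-1$. Hence $x$ is coprime to both $t$ and $s-3$, and so to $y$.

\section{Proof of Theorem \ref{square}}

Discarding finitely many $t$, we may suppose that $0<f(t)<g(t)$. Our hypotheses imply that $g(t)/f(t)\to1$, so that
$$
\delta(t):=\sqrt{g(t)}-\sqrt{f(t)}=\frac{g(t)-f(t)}{\sqrt{g(t)}+\sqrt{f(t)}}\longrightarrow\frac\gamma2 .
$$
Let
$$
u(t)=\left\lfloor\sqrt{f(t)}\right\rfloor+1-\sqrt{f(t)}\in(0,1]
$$
be the distance from $\sqrt{f(t)}$ to the next larger integer. A square lies strictly between $f(t)$ and $g(t)$ precisely when $u(t)<\delta(t)$. The interval $[f(t),g(t)]$ contains no square precisely when $\delta(t)<u(t)<1$.

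Fix $\epsilon$ with $0<\epsilon<\min\{\gamma/2,1-\gamma/2\}$. For large $t$, the first of these two conditions holds whenever $0<u(t)<\gamma/2-\epsilon$, and the second whenever $\gamma/2+\epsilon<u(t)<1$. By Lemma \ref{ud}, the sequence $u(t)$ is uniformly distributed in $(0,1]$. The two sets in the theorem thus have lower densities at least $\gamma/2-\epsilon$ and $1-\gamma/2-\epsilon$, respectively. Since the sets are disjoint and $\epsilon$ is arbitrarily small, their densities exist and equal $\gamma/2$ and $1-\gamma/2$.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Let $x(t)$ and $y(t)$ be the polynomials \eqref{xy}, and set $f=x^3$ and $g=y^5$. Then $f$ has degree $30$ and leading coefficient $5^{15}$, which is not a square. By Theorem \ref{gap}, the hypotheses of Theorem \ref{square} are satisfied with $\gamma=1/\sqrt5$.

There is therefore a set of positive integers $t$, of density $1/(2\sqrt5)$, for which
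$$
x(t)^3<z^2<y(t)^5
$$
with some positive integer $z$. For each such $t$, inequality \eqref{ineq} shows that the cube $N=x(t)^3$ satisfies \eqref{triple}. These cubes are distinct, because $x(t)=125t^5(25t^5-1)+1$ is strictly increasing for $t\geq1$. Since $x(t)^3\sim5^{15}t^{30}$, the condition $x(t)^3\leq X$ amounts to $t\leq(1+o(1))X^{1/30}/\sqrt5$. The number of cubes $N\leq X$ obtained in this way is thus
$$
\left(\frac1{2\sqrt5}+o(1)\right)\frac{X^{1/30}}{\sqrt5}=\left(\frac1{10}+o(1)\right)X^{1/30}.
$$

Theorem \ref{square} also provides a set of $t$, of density $1-1/(2\sqrt5)$, for which $[f(t),g(t)]$ contains no square. For these $t$, the integer $z=\lfloor x(t)^{3/2}\rfloor$ satisfies
\begin{equation}\label{between}
z^2<x(t)^3<y(t)^5<(z+1)^2,
\end{equation}
and $z$ tends to infinity with $t$. This proves Theorem \ref{main}.

We turn to Corollary \ref{cor}, and write $j=\lceil c/2\rceil$. If $1/\sqrt5\leq c\leq2$, then $j=1$, and \eqref{triple} gives $S_c(N)\geq3$ for infinitely many $N$. Suppose next that $c>2$, so that $j\geq2$, and take $N=z^2$ with $z$ as in \eqref{between}. Since $2(j-1)<c$, we have
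$$
(z+j-1)^2\leq z^2+cz
$$
once $z$ is large. The interval $[N,N+c\sqrt N]$ then contains the $j$ squares $z^2,\ldots,(z+j-1)^2$, together with the two further powers in \eqref{between}. Hence $S_c(N)\geq j+2$ for infinitely many $N$. Under the $abc$ conjecture, Proposition \ref{abc} gives the matching upper bound.

\end{document}
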